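# Single-Shot Rigidity of a One-Dimensional Bose Gas after Sudden Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long after a Lieb-Liniger gas leaves a trap, its mean density and momentum profiles reproduce the distribution of Bethe rapidities. We prove that each individual image does so too. For the ground state of $N$ atoms in a harmonic trap, the atom number in a smooth velocity bin has a variance that stays bounded in the Thomas-Fermi limit, whereas shot noise grows as $N$. The bound holds for every $N$, is independent of the interaction strength, and has the optimal order. Sharp-edged bins fluctuate by $O(N^{1/3})$ atoms, on average over the position of the edge. The smooth-bin bound extends to anharmonic traps whose curvature lies between two positive constants. The proof uses neither the local density approximation nor a hydrodynamic hypothesis.

---

Experiments on ultracold atoms record images one at a time, and each image is a random sample from a many-body wave function. In an integrable gas, an image taken after free expansion samples the conserved quasimomenta, or rapidities [1]. Whether a predicted profile is visible in one run, or only in an average over many, therefore depends on the quantum fluctuations of the rapidities.

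For the Lieb-Liniger gas [2], Campbell, Gangardt, and Kheruntsyan [3] identified the asymptotic mean density and momentum distribution with the mean rapidity distribution $g(k)$. They evaluated $g$ in the local density approximation (LDA). This relation now underlies rapidity measurements [4], and generalized hydrodynamics extends it to finite times [5]. Rigorous work on that theory includes its well-posedness and its derivation for the classical Toda lattice [6].

Less is known about zero-temperature fluctuations. In the Tonks-Girardeau limit the asymptotic momenta are distributed as eigenvalues of a Gaussian unitary matrix, whose smooth linear statistics have bounded variance [7]. Counting statistics inside the trap has been studied in this limit and in other models related to random matrices [8]. At finite coupling, quantum generalized hydrodynamics predicts fluctuations of order one from a postulated quadratic theory [9]. We know of no microscopic proof at finite coupling.

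In this Letter we give such a proof. It turns the relation between averages found in Ref. [3] into a relation obeyed by single shots.

We set $\hbar=2m=1$ and consider $N$ bosons with

$$
H=H_0+\hat V,\qquad H_0=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad \hat V=\sum_jV(x_j),\tag{1}
$$

where $c>0$. Until stated otherwise, $V(x)=\omega^2x^2/4$, so that the trap frequency is $\omega$. The gas starts in the ground state $\Psi$ of $H$ and evolves with $H_0$.

As $t\to\infty$, the joint law of the scaled positions $x_j/2t$ converges to the joint law of the rapidities $k_j$ in $\Psi$. So does the joint law of the momenta (Sec. I of the Supplemental Material). An image analyzed with a window $f$ thus yields the random number

$$
F_f=\sum_{j=1}^Nf(k_j),\qquad \langle F_f\rangle=\int f(k)\,g(k)\,dk. \tag{2}
$$

Here $g$ is the exact distribution, normalized to $N$.

Our main result is that, **for all $N$, $c$, $\omega$ and every real $f$ with $f',f''\in L^2(\mathbb R)$,**

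$$
\boxed{\;\frac{\omega}{4N}\Big(\int f'g\,dk\Big)^2\;\le\;\operatorname{Var}F_f\;\le\;600\,N\omega\,\|f'\|_2\,\|f''\|_2.\;}\tag{3}
$$

The numerical constant has not been optimized.

The regime of the LDA at fixed coupling is $N\to\infty$ with $c$ and $N\omega$ fixed. There a fixed window contains of order $N$ atoms, and independent atoms would give a variance of order $N$. By Eq. (3), the actual variance stays bounded.

The two sides of Eq. (3) match in order at every coupling. Put $k_0=\sqrt{N\omega}$. Let $f'$ equal $1/k_0$ for $|k|\le k_0$ and fall linearly to zero at $|k|=2k_0$. The ground-state energy is at most the Tonks-Girardeau value, so $\int k^2g\,dk\le N^2\omega/2$. At least half of the weight of $g$ therefore lies in $|k|\le k_0$. For this smooth step, Eq. (3) gives $1/16\le\operatorname{Var}F_f\le1400$, whatever $N$, $c$ and $\omega$ are.

Sharp bins also beat shot noise. Let $\mathcal N(a)$ be the number of rapidities below $a$. For every interval $I$,

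$$
\frac1{|I|}\int_I\big\langle|\mathcal N(a)-\langle\mathcal N(a)\rangle|\big\rangle\,da\le13\Big(\frac{N^2\omega}{|I|^2}\Big)^{1/3}.\tag{4}
$$

In the LDA regime this is $O(N^{1/3})$, compared with $N^{1/2}$ for independent atoms.

The effect does not depend on the special symmetry of the harmonic trap. If $V\in C^2$ and $\omega^2/2\le V''\le\Omega^2/2$, then for every compactly supported $f\in C^3$,

$$
\operatorname{Var}F_f\le C_f\,N\Omega^2/\omega,\tag{5}
$$

where $C_f$ depends only on $f$. This is proved in Sec. VI.

We now derive Eqs. (3) and (4). The lower bound comes from the center of mass. In a harmonic trap, $P=\sum_jk_j$ is Gaussian with variance $N\omega/4$ and is independent of the relative rapidities $k_j-P/N$. Gaussian integration by parts gives $\operatorname{Cov}(P,F_f)=(\omega/4)\int f'g\,dk$. The Cauchy-Schwarz inequality then yields the left side of Eq. (3).

For the upper bound we use the transfer operator of the quantum inverse scattering method [10] and its logarithmic derivative. For $\operatorname{Re}z>0$ they are

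$$
T_z=\prod_j\frac{z+c+ik_j}{z+ik_j},\qquad 
Q_z=-T_z^{-1}\partial_zT_z=\sum_j\phi_z(k_j),\qquad
\phi_z(k)=\frac1{z+ik}-\frac1{z+c+ik}.\tag{6}
$$

These operators commute with $H_0$, with one another, and with their adjoints. We write $\operatorname{Var}Q=\langle|Q-\langle Q\rangle|^2\rangle$.

The gap of $H$ above its ground energy $E$ is at least $\omega$ (Sec. II). The usual sum-rule argument gives

$$
2\omega\operatorname{Var}Q_z\le\langle Q_z^\dagger(H-E)Q_z\rangle+\langle Q_z(H-E)Q_z^\dagger\rangle
=\big\langle[Q_z^\dagger,[\hat V,Q_z]]\big\rangle.\tag{7}
$$

To estimate the right side, put $U=(T_w^\dagger)^{-1}T_z$ and define

$$
\begin{aligned}
K_{w,z}&=(T_w^\dagger)^{-1}\,[T_w^\dagger,[\hat V,T_z]]\,T_z^{-1}\\
&=\hat V-T_z\hat VT_z^{-1}-(T_w^\dagger)^{-1}\hat VT_w^\dagger+U\hat VU^{-1}.
\end{aligned}\tag{8}
$$

This is holomorphic in $z$ and $\bar w$. Only its last term depends on both variables, so

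$$
\partial_z\partial_{\bar w}K_{w,z}=U\,[Q_w^\dagger,[\hat V,Q_z]]\,U^{-1}.\tag{9}
$$

At $w=z$ the operator $U$ is a unitary function of the rapidities.

The central estimate, proved in Secs. III–V, bounds $K$ by a conserved charge. Fix $z_0=\kappa+ia$ with $\kappa>0$, and define

$$
M_z=\sum_j\frac{c}{|z+c+ik_j|^2},\qquad
\Lambda=\sum_j|\phi_{z_0}(k_j)|^2+\frac{c\,M_{z_0}}{\kappa(\kappa+c)}.
$$

For all $z,w$ within a distance $\kappa/2$ of $z_0$, and every $N$-particle vector $\Xi$ in the domain of $\hat V$,

$$
|\langle\Xi,K_{w,z}\Xi\rangle|\le8\omega^2\langle\Xi,\Lambda\Xi\rangle.\tag{10}
$$

Take $\Xi=U\Psi$, with $U$ evaluated at $w=z=z_0$, and note that $U$ commutes with $\Lambda$. Cauchy's estimate for the mixed derivative in Eq. (9), combined with Eq. (7), gives

$$
\operatorname{Var}Q_{\kappa+ia}\le16\,\omega\langle\Lambda\rangle/\kappa^2.\tag{11}
$$

It remains to pass to general windows, which we do by a method familiar from random matrices [11]. For any set of rapidities, $\int\Lambda\,da\le2\pi Nc^2/[\kappa(\kappa+c)^2]$. Also,

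$$
Q_{\kappa+ia}=\int_0^\infty e^{-(\kappa+ia)\xi}(1-e^{-c\xi})\sum_je^{-i\xi k_j}\,d\xi .
$$

Let $\sigma(\xi)=\operatorname{Var}\sum_je^{-i\xi k_j}$. Integrating Eq. (11) over $a$ and using Plancherel's theorem, we find

$$
\int_0^\infty e^{-2\kappa\xi}(1-e^{-c\xi})^2\sigma(\xi)\,d\xi\le\frac{16N\omega c^2}{\kappa^3(\kappa+c)^2}.\tag{12}
$$

For $\xi\le L=1/\kappa$ we have $1-e^{-c\xi}\ge c\kappa\xi/(\kappa+c)$. The coupling therefore cancels, leaving $\int_0^L\xi^2\sigma\,d\xi\le16e^2N\omega L^5\le120N\omega L^5$. By superposing intervals $[0,L]$, we obtain, for every nonincreasing $u\ge0$,

$$
\int_0^\infty u(\xi)\,\xi^2\sigma(\xi)\,d\xi\le600N\omega\int_0^\infty u(\xi)\,\xi^4\,d\xi.\tag{13}
$$

The standard deviation of $F_f$ is at most $(2\pi)^{-1}\int|\widehat{f'}(\xi)|\,\sigma(\xi)^{1/2}|\xi|^{-1}d\xi$. Apply the Cauchy-Schwarz inequality with weight $1+\xi^2/L^2$, and then Eq. (13) with $u=\xi^{-4}(1+\xi^2/L^2)^{-1}$. This gives

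$$
\operatorname{Var}F_f\le300N\omega\big(L\|f'\|_2^2+L^{-1}\|f''\|_2^2\big).
$$

Minimizing over $L$ proves Eq. (3).

For Eq. (4), let $\mathcal N_\epsilon$ be the convolution of $\mathcal N$ with $e^{-|a|/\epsilon}/2\epsilon$. In every shot, $\int|\mathcal N-\mathcal N_\epsilon|\,da\le N\epsilon$. Equation (13) gives

$$
\int\operatorname{Var}\mathcal N_\epsilon(a)\,da=\frac1\pi\int_0^\infty\frac{\sigma(\xi)\,d\xi}{\xi^2(1+\epsilon^2\xi^2)^2}\le\frac{150N\omega}{\epsilon}.
$$

The integral in Eq. (4) is thus at most $2N\epsilon+(150|I|N\omega/\epsilon)^{1/2}$. The minimum over $\epsilon$ is $3(75N^2\omega|I|)^{1/3}$, which proves the claim.

In summary, a single image of the expanded ground state reproduces the exact rapidity distribution to within $O(1)$ atoms per smooth bin, at any repulsion, and this order cannot be improved. The limit $t\to\infty$ is taken at fixed $N$. We have not estimated the systematic difference between $g$ and its LDA value. Pure power laws $|x|^\nu$ with $\nu>2$ are not covered, because their curvature vanishes at the center and is unbounded at infinity.

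---

# Supplemental Material

## I. THE LONG-TIME LIMIT

For $c>0$, the expansion in Bethe functions is unitary [12]. Let $b(\mathbf k)$ be the amplitude of $\Psi$, so that $|b|^2$ is the joint law of the rapidities. In the sector $x_1<\dots<x_N$, the state $\Psi(t)$ coincides with the noninteracting evolution of the function whose Fourier transform is $be^{i\Theta}$, where $\Theta$ is the real scattering phase [3].

For any $\Phi\in L^2(\mathbb R^N)$, the difference between $e^{it\Delta}\Phi$ and $(2it)^{-N/2}e^{i|\mathbf x|^2/4t}\hat\Phi(\mathbf x/2t)$ tends to zero in $L^2$ [13]. Hence $\Psi(t)$ has this asymptotic form, with $\hat\Phi$ replaced by the symmetric extension $\chi$ of $be^{i\Theta}$ from the ordered sector. The same theorem, applied to the inverse Fourier transform $\check\chi$, gives $\|\Psi(t)-e^{it\Delta}\check\chi\|\to0$.

Since $|\chi|=|b|$, the laws of the scaled positions and of the momenta both converge to $|b|^2$ in total variation. In particular, the measured variances converge for every bounded window.

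## II. THE EXCITATION GAP

Let $V=\omega^2x^2/4+V_1$ with $V_1\ge0$ convex. After a shift of the origin and of the energy, this covers all our traps. We show that the gap is at least $\omega$, as the center-of-mass mode suggests.

Put $G=e^{-\omega|\mathbf x|^2/4}$. The Feynman-Kac formula gives

$$
e^{-t(H-N\omega/2)}G=G(\mathbf x)\,\mathbb E_{\mathbf x}\exp\Big[-\frac c2\sum_j\ell_j(t)-\int_0^t\sum_jV_1(X_j)\,du\Big].\tag{S1}
$$

Here $X_1\le\dots\le X_N$ are the ordered positions of independent Ornstein-Uhlenbeck particles, and $\ell_j$ is the collision local time of $X_j$ and $X_{j+1}$. With independent Brownian motions $\beta_j$ and $\ell_0=\ell_N=0$, they obey [14]

$$
dX_j=\sqrt2\,d\beta_j-\omega X_j\,dt+\tfrac12(d\ell_{j-1}-d\ell_j).
$$

Set $\eta_j=x_j+\sqrt2\int_0^te^{\omega u}d\beta_j$ and $\lambda_j=\int_0^te^{\omega u}d\ell_j$. Then $e^{\omega t}X_j=\eta_j+\frac12(\lambda_{j-1}-\lambda_j)$, and Skorokhod's lemma gives

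$$
\lambda_j(t)=\max_{u\le t}\big[\eta_j-\eta_{j+1}+\tfrac12(\lambda_{j-1}+\lambda_{j+1})\big]_+(u).\tag{S2}
$$

The right side is a contraction, with constant $\cos(\pi/N)$, in the supremum norm weighted by $1/\sin(\pi j/N)$. Every iterate starting from $\lambda=0$ is convex in the path $\eta$. Hence each $\lambda_j(t)$ is convex and continuous in $\eta$, and so is

$$
\ell_j(t)=e^{-\omega t}\lambda_j(t)+\omega\int_0^te^{-\omega u}\lambda_j(u)\,du .
$$

The partial sums $\sum_{i>j}X_i=e^{-\omega t}(\sum_{i>j}\eta_i+\lambda_j/2)$ are convex in $\eta$, and the total sum is linear. The vector $X$ produced by a convex combination of two inputs is therefore majorized by the same combination of the two outputs. It follows that $\sum_jV_1(X_j)$ is convex in $\eta$.

The exponent in Eq. (S1) is thus concave in $\eta$, which is $\mathbf x$ plus a Gaussian path. Approximate that path by its piecewise linear interpolations. Prékopa's theorem [15], that marginals of log-concave functions are log-concave, shows that the expectation is log-concave in $\mathbf x$ on the ordered sector. After normalization and the limit $t\to\infty$, so is $\Psi/G$.

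The measure $\Psi^2d\mathbf x$ is therefore $e^{-\omega|\mathbf x|^2/2}$ times a log-concave function on a convex set. For such a measure the Brascamp-Lieb inequality [15] reads

$$
\omega\operatorname{Var}h\le\int|\nabla h|^2\Psi^2=\langle h\Psi,(H-E)h\Psi\rangle ,
$$

which is the gap bound. The same representation shows that $\Psi$ has Gaussian decay.

## III. OPERATORS ON A HALF-LINE

Let $\psi$ be the Bose field. For an interval $I$ and $\operatorname{Re}z>0$, define

$$
A_I=\sum_{m\ge0}c^m\!\!\int\limits_{x_1<y_1<\dots<x_m<y_m}\!\!e^{-z\sum_i(y_i-x_i)}\,\psi^\dagger(y_1)\cdots\psi^\dagger(y_m)\,\psi(x_1)\cdots\psi(x_m),\tag{S3}
$$

with all points in $I$. Its norm on $n$ particles is at most $(1+c/\operatorname{Re}z)^n$. We use the classical result [10] that $A_{\mathbb R}$ multiplies each Bethe function by the product in Eq. (6). That is, $A_{\mathbb R}=T_z$.

Let $A_-(x)=A_{(-\infty,x)}$ and $A_+(x)=A_{(x,\infty)}$, and define

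$$
C(x)=\sqrt c\int_{-\infty}^xe^{-z(x-u)}A_-(u)\psi(u)\,du,\qquad
B(x)=\sqrt c\int_x^\infty e^{-z(u-x)}\psi^\dagger(u)A_+(u)\,du .
$$

The left operators $A_-,C$ and their adjoints commute with the right operators $A_+,B$ and their adjoints. The terms of Eq. (S3) in which some interval $(x_i,y_i)$ covers $x$ add up to $J(x)=B(x)C(x)$. Hence

$$
T=A_+A_-+J,\qquad \int J\,dx=Q_zT,\qquad[\hat V,T]=\int V'(x)J(x)\,dx.\tag{S4}
$$

Commutators with $\hat V$ are taken on its domain $\mathcal D$. This is the domain of $\varrho^2$, where $\varrho=(1+|\mathbf x|^2)^{1/2}$. The bounded operators $O$ for which $e^{it\varrho}Oe^{-it\varrho}$ is twice continuously differentiable in norm preserve $\mathcal D$. They form an algebra closed under adjoints and inverses. The operator $T_z$ belongs to this algebra, holomorphically in $z$, because its kernel decays exponentially in the displacements. Since $\Psi\in\mathcal D\cap D(H_0)$, this justifies Eqs. (7)–(9).

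Write $A=A_-$ and $d\psi=\psi(x)dx$. Then

$$
dA=\sqrt c\,d\psi^\dagger C,\qquad dC=\sqrt c\,d\psi\,A-zC\,dx.\tag{S5}
$$

Products are differentiated by the normal-ordering, or quantum Itô, rule [16]:

$$
d(XY)=(dX)Y+X\,dY+dX\,dY.
$$

Here $d\psi\,d\psi^\dagger=dx$, all other products of increments vanish, and the increments commute with left operators. Between coherent states with compactly supported amplitudes, the resulting equations are ordinary differential equations. We use this to derive the exchange relations of Ref. [10] in the form needed on a half-line.

Let undaggered operators carry the parameter $z$ and daggered ones the parameter $w$. Put $s=z+\bar w$ and $\mu=c/s$. Equation (S5) gives

$$
\begin{aligned}
d(A^\dagger A)&=\sqrt c\,(d\psi^\dagger A^\dagger C+d\psi\,C^\dagger A)+c\,C^\dagger C\,dx,\\
d(C^\dagger C)&=d(A^\dagger A)-(c+s)\,C^\dagger C\,dx,\\
d(A^\dagger C)&=\sqrt c\,d\psi\,(A^\dagger A+C^\dagger C)-zA^\dagger C\,dx,\\
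d(AA^\dagger)&=\sqrt c\,(d\psi^\dagger CA^\dagger+d\psi\,AC^\dagger),\\
d(CC^\dagger)&=d(AA^\dagger)+(c\,AA^\dagger-s\,CC^\dagger)\,dx,\\
d(CA^\dagger)&=\sqrt c\,d\psi\,(AA^\dagger+CC^\dagger)-zCA^\dagger dx,
\end{aligned}
$$

together with the adjoint equations for $C^\dagger A$ and $AC^\dagger$. To the left of the coherent amplitudes, $A^\dagger A=AA^\dagger=1$, $CC^\dagger=\mu$, and the other products vanish. Substitution and uniqueness of solutions give

$$
\begin{aligned}
CA^\dagger&=(1+\mu)A^\dagger C,&AC^\dagger&=(1+\mu)C^\dagger A,\\
AA^\dagger&=A^\dagger A+\mu C^\dagger C,&CC^\dagger&=C^\dagger C+\mu A^\dagger A.
\end{aligned}\tag{S6}
$$

By spatial reflection, the same relations hold with $A$ replaced by $A_+^\dagger$ and $C$ by $B^\dagger$.

Define $W_-=A_-^\dagger A_--C^\dagger C$ and $W_+=A_+A_+^\dagger-BB^\dagger$. The field increments cancel in these combinations, leaving

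$$
W_-'=(c+s)C^\dagger C,\qquad W_+'=-(c+s)BB^\dagger=-s\,(A_+^\dagger A_+-W_+).\tag{S7}
$$

The bounded solution of the last equation is

$$
W_+(x)=s\int_x^\infty e^{-s(y-x)}A_+^\dagger(y)A_+(y)\,dy.\tag{S8}
$$

At $w=z$ we have $AA^\dagger\ge A^\dagger A\ge W_-\ge1$. Thus $A$ is invertible with $\|A^{-1}\|\le1$, and $r_z(x)=CA^{-1}$ is a contraction.

We also need products without daggers. Set $\Sigma=C_zA_w+A_zC_w$ and $\Delta=C_zA_w-A_zC_w$. Then

$$
\begin{aligned}
d(A_zA_w)&=\sqrt c\,d\psi^\dagger\Sigma,\qquad d(C_zC_w)=\sqrt c\,d\psi\,\Sigma-(z+w)C_zC_w\,dx,\\
d\Sigma&=2\sqrt c\,(d\psi\,A_zA_w+d\psi^\dagger C_zC_w)+\tfrac12[(c-z-w)\Sigma-(c+z-w)\Delta]\,dx,\\
d\Delta&=\tfrac12[(c-z+w)\Sigma-(c+z+w)\Delta]\,dx.
\end{aligned}
$$

The last equation gives $\Delta=0$ when $z=w+c$. Moreover, the system for $A_zA_w$, $C_zC_w$, $\Sigma$ and $(c+z-w)\Delta$ is symmetric under $z\leftrightarrow w$, as are its initial values. These four operators are therefore symmetric in $z$ and $w$. Equating their $z$ and $w$ derivatives at $w=z$, and writing a dot for $\partial_z$, we obtain in all

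$$
r_z=A_{z+c}^{-1}C_{z+c},\qquad[A,\dot A]=0,\qquad[A,C]=c\,(A\dot C-\dot AC).\tag{S9}
$$

## IV. THE DOUBLE COMMUTATOR

For spin chains, Pozsgay [17] showed that the commutator of a transfer matrix with a local insertion is a total derivative. Here we need the continuum version for $T^\dagger$ and $T$, where the resulting current turns out to be positive.

Let $X_1=BA_+^\dagger A_-^\dagger C$, $X_2=A_+B^\dagger C^\dagger A_-$ and $Y=(BB^\dagger+\mu A_+A_+^\dagger)C^\dagger C$. Expanding Eq. (S4) and reordering with Eq. (S6) and its reflection gives

$$
\begin{aligned}
T^\dagger T&=(A_+A_+^\dagger+\mu BB^\dagger)A_-^\dagger A_-+Y+(1+\mu)(X_1+X_2),\\
T^\dagger J&=(1+\mu)X_1+Y,\qquad J^\dagger T=(1+\mu)X_2+Y,\\
JT^\dagger&=(1+\mu)X_1+BB^\dagger(C^\dagger C+\mu A_-^\dagger A_-).
\end{aligned}
$$

Define $D(x)=T^\dagger T-W_+W_-$. The first line gives

$$
D=(1+\mu)\big(A_+A_+^\dagger C^\dagger C+BB^\dagger A_-^\dagger A_-+X_1+X_2\big).\tag{S10}
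$$

At $w=z$ this is a square:

$$
D=(1+\mu)Z^\dagger Z\ge0,\qquad Z=A_+^\dagger C+B^\dagger A_-.\tag{S11}
$$

By Eq. (S7), $D'=-(c+s)(W_+C^\dagger C-BB^\dagger W_-)$. The expansions above give

$$
\begin{aligned}
[T^\dagger,J]&=\mu\,(W_+C^\dagger C-BB^\dagger W_-),\\
D-T^\dagger J-J^\dagger T&=(1-\mu)W_+C^\dagger C+(1+\mu)BB^\dagger W_-.
\end{aligned}
$$

Therefore

$$
[T^\dagger,J]=-\frac{c\,D'}{s(s+c)},\qquad D-\frac{D'}s=T^\dagger J+J^\dagger T+2W_+C^\dagger C.\tag{S12}
$$

In each term of Eq. (S10), one of the operators $C$, $B^\dagger$ acts on the bra and one acts on the ket. The norms $\|C(x)\Phi\|$ and $\|B^\dagger(x)\Phi\|$ are bounded by convolutions of $\|\psi(x)\Phi\|$ with decaying exponentials. Matrix elements of $D$ on $\mathcal D$ are consequently integrable with weight $1+x^2$. We may thus integrate by parts in Eq. (S4), which gives

$$
[T_w^\dagger,[\hat V,T_z]]=\frac{c}{s(s+c)}\int V''(x)D(x)\,dx.\tag{S13}
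$$

Introduce the Fock-space-valued function

$$
(\Gamma_z\Xi)(x,y)=e^{-z(y-x)}A_+(y)C(x)T_z^{-1}\Xi,\qquad x<y,
$$

with the $L^2$ norm in $(x,y)$. By Eq. (S8),

$$
\int(T_w^\dagger)^{-1}W_+C^\dagger C\,T_z^{-1}\,dx=s\,\Gamma_w^\dagger\Gamma_z .
$$

For the harmonic trap, Eqs. (S4), (S12) and (S13) then yield

$$
K_{w,z}=\frac{\omega^2}2\,\frac c{s(s+c)}\big(Q_z+Q_w^\dagger+2s\,\Gamma_w^\dagger\Gamma_z\big).
$$

Put $p_j=z+ik_j$ and $p_j'=\bar w-ik_j$. Since $p(p+c)+p'(p'+c)=s(s+c)-2pp'$, this can be written as

$$
K_{w,z}=\frac{\omega^2}2\Big\{\sum_j\phi_z(k_j)\overline{\phi_w(k_j)}+\frac{2c}{s+c}\Big[\Gamma_w^\dagger\Gamma_z-\frac cs\sum_j\frac1{(p_j+c)(p_j'+c)}\Big]\Big\}.\tag{S14}
$$

## V. CONTROL BY A CONSERVED CHARGE

Set $w=z$ and $\theta=\operatorname{Re}z$. We prove that

$$
2\theta\,\|\Gamma_z\Xi\|^2\le\sum_{n\ge1}\int\|r_z(x)^n\Xi\|^2dx=\langle\Xi,M_z\Xi\rangle.\tag{S15}
$$

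The sum is finite because $r$ removes one particle. This is an operator counterpart of the Weyl-function identities used in Kotani theory [18].

*The inequality.* The operator $TA_-^{-1}=A_++Br$ commutes with $r$. Hence so does its inverse, and $CT^{-1}=rA_-T^{-1}=A_-T^{-1}r$. Define

$$
\pi_x(\Xi)=\langle A_-T^{-1}\Xi,\,W_+A_-T^{-1}\Xi\rangle .
$$

Positivity of $D$, Eq. (S11), then reads $\pi_x(\Xi)-\pi_x(r\Xi)\le\|\Xi\|^2$. Apply this to $r\Xi,r^2\Xi,\dots$ and add, to get $\pi_x(r\Xi)\le\sum_{n\ge1}\|r^n\Xi\|^2$. By Eq. (S8), $\int\pi_x(r\Xi)\,dx=2\theta\|\Gamma_z\Xi\|^2$.

*The equality.* The product rule applied to $AA^{-1}=1$ gives $dA^{-1}=-\sqrt c\,d\psi^\dagger A^{-1}r$. Therefore

$$
dr=\sqrt c\,(d\psi-d\psi^\dagger r^2)-(z+c)\,r\,dx,
$$

and, by induction,

$$
d(r^n)=n\sqrt c\,(d\psi\,r^{n-1}-d\psi^\dagger r^{n+1})-\big[nz+\tfrac12cn(n+1)\big]r^n\,dx .
$$

For $P_n=r^{\dagger n}r^n$ this gives

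$$
\frac{dP_n}n=\sqrt c\,\big[d\psi^\dagger(r^{\dagger\,n-1}r^n-r^{\dagger n}r^{n+1})+\text{h.c.}\big]+\big[cnP_{n+1}-(2\theta+c(n+1))P_n\big]dx .
$$

The sum over $n$ telescopes:

$$
d\sum_{n\ge1}\frac{P_n}n=\sqrt c\,(d\psi^\dagger r+r^\dagger d\psi)-2(\theta+c)\sum_{n\ge1}P_n\,dx.\tag{S16}
$$

As $x\to\pm\infty$, $C(x)$ tends strongly to zero and $A(x)^{-1}$ converges strongly. Thus $r(x)\Xi\to0$, and the boundary terms vanish. Integrate Eq. (S16) over growing intervals, and use the Cauchy-Schwarz inequality with $\int\|\psi\Xi\|^2dx=N\|\Xi\|^2$. This gives

$$
\sum_{n\ge1}\int\|r^n\Xi\|^2dx=\frac{\sqrt c}{\theta+c}\operatorname{Re}\int\langle\psi\Xi,r\Xi\rangle\,dx\le\frac{cN\|\Xi\|^2}{(\theta+c)^2}.\tag{S17}
$$

To identify the middle expression, use Eqs. (S5) and (S9):

$$
d(\dot AA^{-1})=\sqrt c\,d\psi^\dagger A^{-1}(A\dot C-\dot AC)A^{-1}=c^{-1/2}d\psi^\dagger\,(CA^{-1}-A^{-1}C).
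$$

Replace $z$ by $z+c$ and integrate over the line. The first relation in Eq. (S9) gives

$$
Q_{z+c}=c^{-1/2}\int\psi^\dagger(r_z-r_{z+c})\,dx .
$$

Now add these identities for $z,z+c,z+2c,\dots$. Both sides telescope, and the remainder on the right tends to zero by Eq. (S17). Hence

$$
\int\psi^\dagger r_z\,dx=\sqrt c\,\sum_j\frac1{z+c+ik_j}.
$$

Substitution into Eq. (S17) completes the proof of Eq. (S15).

*Proof of Eq. (10).* Let $z,w$ lie within $\kappa/2$ of $z_0$. Then

$$
\operatorname{Re}z\ge\kappa/2,\quad |s|\ge\kappa,\quad|s+c|\ge\kappa+c,\quad|\phi_z|\le4|\phi_{z_0}|,\quad M_z\le4M_{z_0},
$$

and the same bounds hold for $w$. The first sum in Eq. (S14) is bounded in modulus by $16\sum_j|\phi_{z_0}(k_j)|^2$. The expectation of each term in the square bracket is bounded by $4\langle\Xi,M_{z_0}\Xi\rangle/\kappa$; for $\Gamma_w^\dagger\Gamma_z$ this follows from Eq. (S15). Adding these bounds gives Eq. (10).

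## VI. ANHARMONIC TRAPS

Assume $\omega^2/2\le V''\le\Omega^2/2$. Section II and Eqs. (7)–(9), (S12), (S13) and (S15) remain valid. Take $\|\Xi\|=1$, and let $z,w$ lie within $\kappa/2$ of $z_0$. Below, $C_0$ denotes an absolute constant that may change from line to line.

Put $q_z=J_zT_z^{-1}$, and let $\tilde D$ and $\tilde Y$ be $D$ and $W_+C^\dagger C$ multiplied by $(T_w^\dagger)^{-1}$ on the left and $T_z^{-1}$ on the right. Solving the second equation in (S12) gives

$$
\tilde D(x)=s\int_x^\infty e^{-s(u-x)}\,(q_z+q_w^\dagger+2\tilde Y)(u)\,du.\tag{S18}
$$

By Eqs. (S8) and (S15),

$$
\int|\langle\Xi,\tilde Y\Xi\rangle|\,dx\le|s|\,\|\Gamma_w\Xi\|\,\|\Gamma_z\Xi\|\le\frac{C_0\,cN}{(\kappa+c)^2}.
$$

For $q_z$, the definition of $B$ gives

$$
\langle\Xi,q_z(x)\Xi\rangle=\sqrt c\int_x^\infty e^{-z(u-x)}\langle\psi(u)\Xi,\,A_+(u)C(x)T_z^{-1}\Xi\rangle\,du .
$$

With both parameters equal to $z$, Eq. (S7) and $A_+^\dagger A_+\ge W_+$ imply $-W_+'\ge\theta(A_+^\dagger A_+-W_+)$. Integrating this inequality,

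$$
\theta\int_x^\infty e^{-\theta(u-x)}A_+^\dagger(u)A_+(u)\,du\le W_+(x).
$$

The Cauchy-Schwarz inequality and Eq. (S15) now give

$$
\int|\langle\Xi,q_z\Xi\rangle|\,dx\le\sqrt c\,\Big(\frac N\theta\Big)^{1/2}\Big(\frac{\langle\Xi,M_z\Xi\rangle}\theta\Big)^{1/2}\le\frac{cN}{\theta(\theta+c)} .
$$

Since $|s|/\operatorname{Re}s\le3$, Eqs. (S13) and (S18) yield

$$
|\langle\Xi,K_{w,z}\Xi\rangle|\le\frac{C_0N\Omega^2c^2}{\kappa^2(\kappa+c)^2}.
$$

Cauchy's estimate and Eq. (7) then give

$$
(\operatorname{Var}Q_{z_0})^{1/2}\le C_0\Big(\frac{N\Omega^2}\omega\Big)^{1/2}\frac c{\kappa^2(\kappa+c)}\le C_0\Big(\frac{N\Omega^2}\omega\Big)^{1/2}\Big[\frac1{\kappa^2}-\frac1{(\kappa+c)^2}\Big].
$$

Sum this over $z_0,z_0+c,z_0+2c,\dots$, using the triangle inequality for standard deviations. Together with complex conjugation, it gives, for every nonreal $\zeta$,

$$
\Big(\operatorname{Var}\sum_j\frac1{k_j-\zeta}\Big)^{1/2}\le\frac{C_0\,(N\Omega^2/\omega)^{1/2}}{|\operatorname{Im}\zeta|^2}.\tag{S19}
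$$

Finally, the Helffer-Sjöstrand formula [19] represents a compactly supported $f\in C^3$ as

$$
f(k)=\frac1\pi\int\frac{\bar\partial\tilde f(\zeta)}{k-\zeta}\,d^2\zeta ,
$$

where $\tilde f$ has compact support and $|\bar\partial\tilde f|\le\mathrm{const}\cdot|\operatorname{Im}\zeta|^2$. Integrating Eq. (S19) against $|\bar\partial\tilde f|$ proves Eq. (5).
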